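\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{float,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\floatname{algorithm}{Protocol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathcal{SW}^*}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{On Simultaneous Two-player Combinatorial Auctions:\\ a Short Proof with a Tight Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob hold binary XOS valuations over $m$ items, and each sends one message to an auctioneer. Braverman, Mao and Weinberg proved that the auctioneer can \emph{find} a good allocation more easily than she can \emph{estimate} the optimal welfare. Polynomial communication gives a $3/4$-approximation for the first task, while a $(3/4-1/108+\varepsilon)$-approximation for the second takes exponential communication. We give short proofs of both statements.
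\begin{itemize}
\item For allocation, Alice samples a clause according to the point of her clauses' convex hull nearest to the all-ones vector. The analysis is one chain of inequalities.
\item For estimation, we use an instance with independent items, and the only tools are Hoeffding's inequality and the union bound. The simpler instance also improves $1/108$ to $1/32$, which is optimal.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

One expects that finding a good solution is at least as hard as estimating the value of the best one, since a solution in hand can be evaluated. In a simultaneous protocol, however, no round is left for the evaluation. Braverman, Mao and Weinberg~\cite{BMW18} showed that the expectation then fails for a natural problem, welfare maximization with two bidders. This paper gives a simpler proof of their theorem.

\subsection{The Separation - why another proof?}

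Interactive protocols with polynomial communication achieve a $3/4$-approximation for two XOS bidders~\cite{DS06,Fei09}. Dobzinski~\cite{Dob16} showed that truthful mechanisms for two such bidders can be turned into simultaneous protocols, which made the one-round model a route to lower bounds for mechanisms. The hard instance of~\cite{BMW18} later became the starting point for the first communication separation between truthful and non-truthful auctions~\cite{AKSW20}. It is therefore useful to know which parts of the argument are needed.

The protocol of~\cite{BMW18} chooses $k$ clauses maximizing a quadratic potential. It is analyzed by an exchange argument with error terms, and reaches $3/4$ as $k\to\infty$. Most of the work is in the lower bound. There, sets are drawn with prescribed intersection sizes, and special clauses are planted in two different ways, one for each answer. A chain of mutual information inequalities and Fano's inequality show that the answer stays hidden. The welfare is then bounded in four cases, with a Chernoff bound for negatively correlated variables.

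We keep two ideas from~\cite{BMW18}: the quadratic potential, and a complementary pair of clauses hidden among many decoys. Three changes shorten the rest.
\begin{enumerate}
\item We optimize the potential over the whole convex hull. The exchange argument, its error terms and the limit give way to the basic property of a nearest point.
\item We make the items independent and plant nothing in the ``no'' instance. Its welfare is then a one-item calculation, the same for every pair of clauses.
\item We plant the two special clauses one at a time and take a union bound over one player's messages at each step. No information theory is needed.
\end{enumerate}
The one-item distribution is borrowed from work of Arieli, Babichenko, Sandomirskiy and Tamuz on Bayesian beliefs~\cite{ABST21}. The union bound over messages is the ``Occam's razor'' argument of learning theory~\cite{BEHW87}. Appendix~\ref{app:related} says more about earlier work.

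\subsection{The Two Problems and the Main Theorems}

Alice holds a nonempty family $\cA$ of subsets of $[m]$, called \emph{clauses}, and has the binary XOS (BXOS) valuation $v_1(S)=\max_{A\in\cA}|A\cap S|$. Bob likewise holds $\cB$ and has valuation $v_2$. The \emph{welfare} of a partition $(S,\bar S)$ is $v_1(S)+v_2(\bar S)$, so the optimal welfare is
\[
\SW=\max_{A\in\cA,\ B\in\cB}|A\cup B|.
\]

\begin{definition}[BXOS Decision Problem]
Given a public threshold $X$, an $\alpha$-approximation must answer ``yes'' if $\SW\ge X$ and ``no'' if $\SW<\alpha X$. Otherwise either answer is correct.
\end{definition}

\begin{definition}[BXOS Allocation Problem]
An $\alpha$-approximation must output, on every input, a partition with expected welfare at least $\alpha\cdot\SW$.
\end{definition}

\begin{theorem}\label{thm:upper}
The BXOS allocation problem has a randomized simultaneous $3/4$-approximation using $m$ bits. Any larger constant ratio needs $2^{\Omega(m)}$ bits, even with randomness and interaction.
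\end{theorem}

\begin{theorem}\label{thm:lower}
For every constant $\alpha\in(23/32,1]$, a randomized simultaneous $\alpha$-approximation for the BXOS decision problem that is correct with probability $1/2+1/\poly(m)$ needs $2^{\Omega(m)}$ bits.
\end{theorem}

Since $23/32=3/4-1/32<3/4-1/108$, these imply Theorems~1.1 and~1.2 of~\cite{BMW18}. Theorem~\ref{thm:lb} below also retains the explicit bounds on communication and success probability from their Theorem~5.1.

\subsection{Extensions and Implications}

A deterministic simultaneous $(23/32-1/k)$-approximation, in which each player sends $k$ clauses, is given in~\cite[Theorem~4.1]{BMW18}. Hence $23/32$ is the exact threshold for the simultaneous decision problem. For completeness, Appendix~\ref{app:xos} rederives all the guarantees of that theorem, including those for general XOS valuations. The main proofs do not use it.

\subsection{Brief Preliminaries and Roadmap}

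In a \emph{simultaneous} protocol, each player sends one message that depends on his or her own input. The auctioneer then produces the output from the two messages. Public and private coins are allowed. We use one concentration bound.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{fact:hoeffding}
If $Y$ is the average of $n$ independent $[0,1]$-valued random variables, then $\Pr[Y\ge \E Y+\delta]\le e^{-2\delta^2n}$ for every $\delta>0$.
\end{fact}

Section~\ref{sec:toy} motivates the hard instance. Section~\ref{sec:sketch} gives the protocol and Section~\ref{sec:lb} the lower bound, both with full proofs. The second sentence of Theorem~\ref{thm:upper} is an older result, which~\cite{BMW18} quotes without proof. Its standard reduction from set disjointness is in Appendix~\ref{app:interactive}.

\section{Intuition for the Gap: a One-Item Toy Setting}\label{sec:toy}

This section is motivation only. Suppose that a fair bit $u$ says whether an item lies in Alice's special clause ($u=1$) or in Bob's ($u=0$). Each player sees a signal about $u$. Let $p$ and $q$ be the probabilities that Alice and Bob then assign to $u=1$. For the decoys to resemble the special clauses, Alice's decoys should contain the item with probability $p$ and Bob's with probability $1-q$. A pair of decoys then misses the item with probability
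\[
\E[(1-p)q]=\tfrac14-\mathrm{Cov}(p,q).
\]
So any negatively correlated pair of beliefs pushes the welfare of the decoys below $3/4$.

The least possible covariance is $-1/32$~\cite[Proposition~6]{ABST21}, and it can be attained as follows. Alice sees $u$ flipped with probability $1/4$. Bob sees $u$ exactly when Alice's copy is flipped, and sees nothing otherwise. Our hard instance takes $m$ independent copies of this experiment: $S$ will record the bits Alice sees, and $R$ the places where they were flipped.

\section{A Good Sketch from a Nearest Point}\label{sec:sketch}

Write $\one_A\in\{0,1\}^m$ for the indicator vector of $A$, and $\one$ for the all-ones vector.

\begin{definition}[Sketch]
Alice's sketch is the point $x$ of $\mathrm{conv}\{\one_A:A\in\cA\}$ nearest to $\one$ in Euclidean distance.\footnote{Equivalently, $x$ maximizes $\sum_i(x_i-x_i^2/2)$, so it is the continuous form of the $(k,1/2)$-sketch of~\cite{BMW18}.}
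\end{definition}

Moving from $x$ toward a clause $A\in\cA$ stays in the hull, so it cannot decrease the squared distance to $\one$. Differentiating gives $\langle\one-x,\one_A-x\rangle\le0$, that is,
\begin{equation}\label{eq:nearest}
\sum_{i=1}^m x_i(1-x_i)\ \ge\ \sum_{i\in A}(1-x_i).
\end{equation}

\begin{algorithm}[H]
\caption{Simultaneous allocation for two BXOS parties}\label{pro:alloc}
\begin{algorithmic}[1]
\STATE Alice writes $x$ as a convex combination of her clauses, draws a clause $C$ with these weights, and sends it. Thus $\Pr[i\in C]=x_i$.
\STATE The auctioneer gives $C$ to Alice and $\bar C$ to Bob.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alloc}
Protocol~\ref{pro:alloc} uses $m$ bits and has expected welfare at least $\frac34\SW$.
\end{theorem}

\begin{proof}
Choose $A\in\cA$ and $B\in\cB$ with $|A\cup B|=\SW$. The welfare is at least $|C|+|B\setminus C|$, whose expectation is
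\begin{align*}
\sum_{i=1}^m x_i+\sum_{i\in B}(1-x_i)
&\ \ge\ \sum_{i=1}^m x_i^2+\sum_{i\in A}(1-x_i)+\sum_{i\in B}(1-x_i)\\
&\ \ge\ \sum_{i\in A\cup B}(x_i^2+1-x_i)\ \ge\ \frac34\,|A\cup B|.
\end{align*}
The first step is~\eqref{eq:nearest}, the second drops nonnegative terms, and the third is $(x_i-\frac12)^2\ge0$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Each player gets a long list of decoys, and a typical pair of decoys covers only $23/32$ of the items. Replacing one entry of each list by a special clause raises the welfare to $m$. We show that the auctioneer notices neither replacement. The following statement implies Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:lb}
Let $0<\varepsilon\le 9/32$, $\alpha=23/32+\varepsilon$ and $\eta=e^{-2\varepsilon^2m/9}$. There is a distribution over BXOS inputs, with $X=m$, on which every randomized simultaneous protocol with messages of at most $\eta^{-2}$ bits solves the $\alpha$-approximate decision problem with probability at most $1/2+2\eta$.
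\end{theorem}

The proof uses one lemma. It says that a short message barely reveals whether a sample was planted in a long list, even to a test that knows the sample.

\begin{lemma}\label{lem:hide}
Let $Z_0,Z_1,\dots,Z_N$ be i.i.d.\ on a finite set $\Omega$. Let $Z=(Z_1,\dots,Z_N)$, and let $Z^*$ be $Z$ with its $J$-th entry replaced by $Z_0$, for an independent uniform $J\in[N]$. For all $f:\Omega^N\to[K]$, $g:[K]\times\Omega\to[0,1]$ and $\delta>0$,
\[
\E\,g(f(Z^*),Z_0)-\E\,g(f(Z),Z_0)\ \le\ \delta+Ke^{-2\delta^2N}.
\]
\end{lemma}

\begin{proof}
For each fixed $w\in[K]$, let $D_w=\frac1N\sum_{j=1}^N g(w,Z_j)-\E\,g(w,Z_0)$. Swapping $Z_0$ and $Z_J$ shows that $(Z^*,Z_0)$ is distributed as $(Z,Z_J)$. Since $J$ and $Z_0$ are independent of $Z$, the left side therefore equals $\E\,D_{f(Z)}$. By Fact~\ref{fact:hoeffding} and a union bound, all the $D_w$ are below $\delta$ except with probability $Ke^{-2\delta^2N}$, and they never exceed $1$.
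\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Assume $\eta\le1/4$, as the claim is otherwise trivial, and let $N=\lceil\eta^{-4}\rceil$.

\medskip\noindent\textbf{The instance.}
Draw the following subsets of $[m]$ independently. The sets $S,S_1,\dots,S_N$ are uniform, and the sets $R,R_1,\dots,R_N$ contain each item independently with probability $1/4$. Put $R_0=R$ and $S_0=\bar S$. Writing $\sd$ for symmetric difference, define
\[
A_j=S\sd R_j,\qquad B_j=(S\cap R)\cup(S_j\setminus R)\qquad(j=0,1,\dots,N).
\]
Note that $B_0$ is the complement of $A_0$. Let $\cA=(A_1,\dots,A_N)$ and $\cB=(B_1,\dots,B_N)$. Form $\cA^*$ by replacing a uniformly random entry of $\cA$ with $A_0$, and $\cB^*$ by replacing an independently chosen uniformly random entry of $\cB$ with $B_0$. The input is $(\cA,\cB)$ or $(\cA^*,\cB^*)$, each with probability $1/2$.

\medskip\noindent\textbf{The welfare.}
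On $(\cA^*,\cB^*)$ we have $\SW=m$. Now fix $j,k\ge1$. Given $i\notin R$, the sets $A_j$ and $B_k$ miss item $i$ independently, each with probability $1/2$. Given $i\in R$, they both miss it exactly when $i\notin S$ and $i\notin R_j$. So
\[
\Pr[i\notin A_j\cup B_k]=\frac34\cdot\frac14+\frac14\cdot\frac38=\frac9{32}.
\]
The items are independent. By Fact~\ref{fact:hoeffding} and a union bound over $j,k$, the input $(\cA,\cB)$ satisfies
\begin{equation}\label{eq:welfare}
\Pr[\SW\ge\alpha m]\ \le\ N^2e^{-2\varepsilon^2m}\ =\ N^2\eta^9\ \le\ (1+\eta^4)^2\eta\ \le\ \tfrac32\eta .
\end{equation}

\medskip\noindent\textbf{The messages.}
By fixing its coins, we may assume that the protocol is deterministic. Let $P(\cdot,\cdot)$ be its probability of answering ``yes'' on the indicated random lists. Each player has at most $2^{\eta^{-2}+1}\le e^{\eta^{-2}}$ possible messages. For this many messages and $\delta=\eta$, the bound in Lemma~\ref{lem:hide} is at most $\eta+e^{-\eta^{-2}}\le\eta+\eta^2\le\frac54\eta$. We apply the lemma once per player, using that Alice's lists are independent of Bob's given $(S,R)$.

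First condition on $S$. Then $A_0,\dots,A_N$ are i.i.d., and fixing $A_0$ amounts to fixing $(S,R)$. Let $f$ be Alice's message function. Let $g(w,A)$ be the probability of ``yes'', given $A_0=A$, when Alice's message is set to $w$ and Bob holds $\cB^*$. By the independence just noted, the conditional probabilities of ``yes'' on $(\cA^*,\cB^*)$ and $(\cA,\cB^*)$ are $\E\,g(f(\cA^*),A_0)$ and $\E\,g(f(\cA),A_0)$. Applying the lemma and averaging over $S$ gives
\[
P(\cA^*,\cB^*)-P(\cA,\cB^*)\le\tfrac54\eta .
\]

Next condition instead on $R$ and $S\cap R$. Then $S_0\setminus R,\dots,S_N\setminus R$ are independent uniform subsets of $\bar R$. So $B_0,\dots,B_N$ are i.i.d., and fixing $B_0$ amounts to fixing $(S,R)$. The same argument, now with Bob's message function and with Alice holding $\cA$, gives
\[
P(\cA,\cB^*)-P(\cA,\cB)\le\tfrac54\eta .
\]
By these two bounds and~\eqref{eq:welfare}, the protocol is correct with probability at most
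\[
\tfrac12P(\cA^*,\cB^*)+\tfrac12\left(1-P(\cA,\cB)+\tfrac32\eta\right)\ \le\ \tfrac12+\tfrac54\eta+\tfrac34\eta\ =\ \tfrac12+2\eta.\qedhere
\]
\end{proof}

\section{Discussion and Future Work}\label{sec:future}

For two BXOS bidders and one round of polynomial communication, the thresholds are $3/4$ for allocation in expectation and $23/32$ for decision. Section~\ref{sec:toy} gives the difference a meaning: $1/32$ is the largest amount by which two Bayesian beliefs about a fair bit can be negatively correlated, measured by covariance.

Our lower bound does not address \emph{deterministic} simultaneous allocation. That threshold lies between $23/32$~\cite{BMW18} and $3/4-1/240$~\cite{AKSW20}. It would be interesting to see whether independent items and Lemma~\ref{lem:hide} also shorten the proof of~\cite{AKSW20}, or close this gap.

\appendix

\section{Background on Related Work}\label{app:related}

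Dobzinski, Nisan and Oren~\cite{DNO14} and Assadi~\cite{Ass17} proved simultaneous lower bounds for many bidders, also by hiding a special set among decoys. For two bidders, Assadi, Khandeparkar, Saxena and Weinberg~\cite{AKSW20} extend the construction of~\cite{BMW18} to allocation protocols that must succeed with probability above $1/2$, again with an information-theoretic analysis. Later work treats other valuation classes, namely XOS together with single-minded bidders~\cite{RTWZ24} and matroid rank functions~\cite{Qiu26}. The constant $23/32$ was shown in~\cite[Lemma~F.1]{BMW18} to be a barrier for protocols that choose the best pair from two sketches. We know of no earlier proof that it is a barrier for all decision protocols.

Statements like Lemma~\ref{lem:hide} are well known. A close relative is Drucker's distributional stability lemma~\cite{Dru15}; see also~\cite{Del14}. Our proof is the usual uniform convergence argument for a finite class of tests, in the spirit of~\cite{BEHW87}. The extremal covariance $-1/32$ and a four-point distribution attaining it are due to~\cite{ABST21}. They supplied the choice of instance, and Section~\ref{sec:lb} verifies directly every property that we need.

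\section{Missing Proof of Section~\ref{sec:intro}}\label{app:interactive}

We prove the second sentence of Theorem~\ref{thm:upper} by the standard reduction; see~\cite{DNS10}.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
A public-coin interactive protocol that decides, with error at most $1/3$, whether Alice's set $I\subseteq[N]$ meets Bob's set $I'\subseteq[N]$ needs $\Omega(N)$ bits.
\end{fact}

Suppose that a $c$-bit protocol is a $(3/4+2\varepsilon)$-approximation for a constant $\varepsilon>0$. Make its coins public, so that both players learn the output. Let $N=\lfloor e^{\varepsilon^2m}\rfloor$, with $m$ large enough that $N\ge2$. By Fact~\ref{fact:hoeffding} and a union bound, independent uniform sets $U_1,\dots,U_N\subseteq[m]$ satisfy $|U_j\cup\bar U_k|<(3/4+\varepsilon)m$ for all $j\ne k$ with positive probability. Fix such sets. Give Alice the clauses $\emptyset$ and $U_j$ for $j\in I$, and Bob the clauses $\emptyset$ and $\bar U_k$ for $k\in I'$.

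If $I$ and $I'$ are disjoint, no partition reaches welfare $(3/4+\varepsilon)m$. Otherwise $\SW=m$. Since welfare never exceeds $m$, the protocol then reaches $(3/4+\varepsilon)m$ with probability at least $\varepsilon$. The players run it $\lceil2/\varepsilon\rceil$ times and announce their values after each run. This decides disjointness with error at most $e^{-2}$, using $O((c+\log m)/\varepsilon)$ bits. Fact~\ref{fact:disj} gives $c=2^{\Omega(m)}$.\qed

\section{Protocols for XOS parties}\label{app:xos}

This appendix condenses the proof of~\cite[Theorem~4.1]{BMW18}; the protocols and the underlying algebra are theirs. An XOS valuation is a maximum of finitely many nonnegative additive valuations, its clauses. Identify a clause $a$ with the indicator function of $\{(i,u):0<u\le a(\{i\})\}$ on $[m]\times(0,\infty)$, and write $\int$ for summing over $i$ and integrating over $u$. Then $\int a=a([m])$. The optimal welfare of two clauses is $\SW(a,b)=\int(a+b-ab)$, and $\SW$ is its maximum over pairs of clauses. A \emph{$(k,\lambda)$-sketch} is a list of $k$ clauses, with repetitions allowed, whose average $x$ maximizes $\int(x-\lambda x^2)$.

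\begin{theorem}[\cite{BMW18}]
For BXOS valuations, giving Alice a uniformly random clause of her $(k,1/2)$-sketch and Bob the remaining items is a $(3/4-1/k)$-approximation. For XOS valuations, the best pair of clauses from the two $(k,1/3)$-sketches gives a $(23/32-1/k)$-approximation for both allocation and decision.
\end{theorem}

\begin{proof}
Let $a,b$ be an optimal pair of clauses. Replacing an entry $c$ of Alice's sketch by $a$ changes $x$ by $d=(a-c)/k$. Optimality gives $\int(1-2\lambda x)d\le\lambda\int d^2\le2\lambda\SW/k^2$. Summing over the $k$ entries,
\begin{equation}\label{eq:finite}
\int x(1-2\lambda x)\ \ge\ \int a(1-2\lambda x)-2\lambda\SW/k .
\end{equation}
The same holds for $b$ and the average $y$ of Bob's sketch. For $\lambda=1/2$ and binary clauses, this is~\eqref{eq:nearest} with a loss of $\SW/k$, so the proof of Theorem~\ref{thm:alloc} gives the first claim.

For $\lambda=1/3$, put $\phi(t)=(3-2t)/4$ and $h=(x+y)/4+(x-y)^2/2$. The welfare $V$ of the best reported pair is at least the average over all reported pairs. By~\eqref{eq:finite},
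\[
V\ \ge\ \int(x+y-xy)\ =\ \int\big(x\phi(x)+y\phi(y)+h\big)\ \ge\ \int\big(a\phi(x)+b\phi(y)+h\big)-\SW/k .
\]
All three terms of the last integrand are nonnegative. Where $a=1$, their sum is at least $\phi(x)+h=\frac{23}{32}+\frac12(x-y-\frac14)^2$, and symmetrically where $b=1$. Hence $(23/32-1/k)\SW\le V\le\SW$. The auctioneer allocates optimally for the best pair, or answers ``yes'' exactly when $V\ge(23/32-1/k)X$.
\end{proof}

\begin{thebibliography}{BEHW87}

\bibitem[ABST21]{ABST21}
I.~Arieli, Y.~Babichenko, F.~Sandomirskiy and O.~Tamuz.
Feasible joint posterior beliefs.
\emph{Journal of Political Economy}, 129(9), 2021. arXiv:2002.11362.

\bibitem[AKSW20]{AKSW20}
S.~Assadi, H.~Khandeparkar, R.~R.~Saxena and S.~M.~Weinberg.
Separating the communication complexity of truthful and non-truthful combinatorial auctions.
In \emph{STOC}, 2020. arXiv:2011.07414.

\bibitem[Ass17]{Ass17}
S.~Assadi.
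Combinatorial auctions do need modest interaction.
In \emph{EC}, 2017. arXiv:1705.01644.

\bibitem[BEHW87]{BEHW87}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K.~Warmuth.
Occam's razor.
\emph{Information Processing Letters}, 24(6), 1987.

\bibitem[BMW18]{BMW18}
M.~Braverman, J.~Mao and S.~M.~Weinberg.
On simultaneous two-player combinatorial auctions.
In \emph{SODA}, 2018. Statement numbers refer to arXiv:1704.03547.

\bibitem[Del14]{Del14}
H.~Dell.
AND-compression of NP-complete problems: streamlined proof and minor observations.
ECCC TR14-075, 2014.

\bibitem[DNO14]{DNO14}
S.~Dobzinski, N.~Nisan and S.~Oren.
Economic efficiency requires interaction.
In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem[DNS10]{DNS10}
S.~Dobzinski, N.~Nisan and M.~Schapira.
Approximation algorithms for combinatorial auctions with complement-free bidders.
\emph{Mathematics of Operations Research}, 35(1), 2010.

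\bibitem[Dob16]{Dob16}
S.~Dobzinski.
Computational efficiency requires simple taxation.
In \emph{FOCS}, 2016.

\bibitem[Dru15]{Dru15}
A.~Drucker.
New limits to classical and quantum instance compression.
\emph{SIAM Journal on Computing}, 44(5), 2015.

\bibitem[DS06]{DS06}
S.~Dobzinski and M.~Schapira.
An improved approximation algorithm for combinatorial auctions with submodular bidders.
In \emph{SODA}, 2006.

\bibitem[Fei09]{Fei09}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301), 1963.

\bibitem[KS92]{KS92}
B.~Kalyanasundaram and G.~Schnitger.
The probabilistic communication complexity of set intersection.
\emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

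\bibitem[Qiu26]{Qiu26}
F.~V.~Qiu.
The hardness of dominant strategy mechanism design, revisited.
arXiv:2610.06773, 2026.

\bibitem[Raz92]{Raz92}
A.~A.~Razborov.
On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2), 1992.

\bibitem[RTWZ24]{RTWZ24}
S.~Ron, C.~Thomas, S.~M.~Weinberg and Q.~Zhang.
Communication separations for truthful auctions: breaking the two-player barrier.
arXiv:2409.08241, 2024.

\end{thebibliography}
\end{document}
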